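\documentclass[aps,pre,reprint,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,bm,mathrsfs}

\begin{document}

\title{Translation-invariant fluids with long-range interactions in the unconstrained ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the unconstrained ensemble the energy, volume and number of particles all fluctuate, and temperature, pressure and chemical potential are independent control parameters. Macroscopic equilibrium in this ensemble is known for models whose long-range interaction is piecewise constant and does not decay. We study fluids with decaying, translation-invariant pair potentials and control the full partition function. In the Kac limit, equilibrium occurs in a window of pressures whose two ends we characterize. For point particles and an integrable kernel, the window is open if and only if the kernel is stable and has a positive integral. For a power law $r^{-s}$ with $0<s<d$, with or without hard cores, it is open if and only if the force is repulsive. The equilibrium state is then unique, exists at every pressure below the Gibbs-Duhem value, and reproduces all canonical and grand canonical states. Macroscopic equilibrium is also reached at fixed coupling, in particular for the Coulomb gas. Penetrable spheres, by contrast, undergo arbitrarily many first-order transitions in which the volume jumps, so that the unconstrained and grand canonical ensembles are inequivalent.
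\end{abstract}

\maketitle

\section{Introduction}

When the range of the forces is comparable with the size of a system, its thermodynamic potentials are not additive~\cite{Book}. Different ensembles may then describe different states~\cite{Ellis}, and the Gibbs-Duhem equation need not hold~\cite{Latella13,Latella15}. Temperature $T$, pressure $P$ and chemical potential $\mu$ can therefore become independent. The ensemble in which all three are prescribed goes back to Guggenheim and Hill~\cite{Guggenheim,Hill}. It is called unconstrained, and its free energy is the replica energy. For an additive system its partition function diverges below the bulk pressure, while above that pressure the volume stays microscopic~\cite{Gorenstein}.

Latella, P\'erez-Madrid, Campa, Casetti and Ruffo~\cite{Latella17} showed that long-range forces change this picture. They found stable saddle points in a modified Thirring model, where particles attract each other inside a fixed core and repel each other outside it. These states are local minima only: $N_0$ point particles in the core have an energy proportional to $-N_0^2$, so the partition function is infinite. Hard cores remove the divergence and produce first-order transitions~\cite{Campa20,Campa22}. The transitions take place in the core and leave the volume unchanged, and the unconstrained states were found to be equivalent to grand canonical ones. A spatially constant repulsion was solved in Ref.~\cite{Latella21}, which stressed the stabilizing role of repulsive forces and also simulated hard spheres in a narrow slit. The Legendre-Fenchel relations among the ensembles are discussed in Ref.~\cite{Campa18}.

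In all these long-range models the potential does not decay with distance, and the problem reduces to one or two occupation numbers. This leaves open which pair forces allow macroscopic equilibrium, and at which pressures. Our aim is to answer these questions for translation-invariant potentials, added to a short-range fluid that is treated exactly. At fixed volume we use the variational principle of van der Waals theory~\cite{LP,GP,KP}. The new issues are the integration over an unbounded volume and the dependence of the grand potential on that volume.

In Sec.~\ref{ens} we derive the replica energy and the window of pressures in which equilibrium exists. In Sec.~\ref{kac} we decide when the window is open for integrable kernels, and we exhibit transitions with volume jumps. Power laws are treated in Sec.~\ref{power}, and their thermodynamic relations in Sec.~\ref{thermo}. Section~\ref{concl} contains our conclusions. The Appendix proves the mean-field limit in the form that we need.

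\section{\label{ens}The unconstrained ensemble}

Consider classical particles at positions $\bm q_i\in\mathbb R^d$, with potential energy $\sum_{i<j}u(\bm q_i-\bm q_j)+U$, where
\begin{equation}
U=\frac1n\sum_{i<j}K(\bm x_i-\bm x_j),\qquad \bm x_i=n^{-1/d}\bm q_i .
\end{equation}
The Kac limit is $n\to\infty$. We set $k_B=1$, $\beta=1/T$ and $z=e^{\beta\mu}/\lambda_T^d$, with $\lambda_T$ the thermal wavelength. Constants $C$ and $c$ may depend on $T$, $\mu$ and the model, but not on $n$ or the volume unless stated.

The potential $u$ defines the reference fluid. Either $u=0$ (point particles), or $u$ is radial, infinite for $|\bm q|<\sigma$, and bounded in modulus by $C|\bm q|^{-d-\epsilon}$ for $|\bm q|\ge\sigma$, with $\epsilon>0$ (hard cores). We use the following standard facts about its thermodynamic limit in cubes~\cite[Sec.~3.4]{Ruelle}. The free energy per volume converges to a convex function $f(\rho)$, with $f(0)=0$, which is continuous below the close-packing density $\rho_{\rm cp}$. For point particles $\rho_{\rm cp}=\infty$. The pressure converges to
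\begin{equation}
P_0(\mu)=\sup_\rho\,[\mu\rho-f(\rho)],
\end{equation}
which is finite and positive, and tends to zero as $\mu\to-\infty$. We extend $f$ by lower semicontinuity at $\rho_{\rm cp}$ and by $+\infty$ beyond it. The smallest minimizer of $f(\rho)-\mu\rho$ is denoted by $\rho_-$. It is the left derivative of $P_0$, so $\rho_->0$. The reference fluid may have phase transitions of its own.

The kernel is of one of two types. A \emph{Kac kernel} is even, continuous almost everywhere, and obeys $|K(\bm x)|\le C(1+|\bm x|)^{-d-\epsilon}$. We then write $A=\int K$. A \emph{power law} is $K=\kappa|\bm x|^{-s}$ with $0<s<d$. A kernel is called \emph{stable} if
\begin{equation}
W[\rho]=\frac12\iint K(\bm x-\bm y)\rho(\bm x)\rho(\bm y)\,d\bm x\,d\bm y\ge0
\end{equation}
for every bounded density $\rho\ge0$ of compact support. Nonnegative kernels and positive definite kernels are stable, and so are their sums.

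The container changes its size at fixed shape. Let $D$ be a bounded, open, convex set of unit volume containing the origin. The $\bm x_i$ lie in $\Lambda_v=v^{1/d}D$, so the physical volume is $V=nv$. If $\Xi_n(v)$ is the grand canonical partition function, which increases with $v$, the unconstrained one is
\begin{equation}
\Upsilon_n(T,P,\mu)=\int_0^\infty dv\;\Xi_n(v)\,e^{-\beta nPv},\qquad P>0.
\label{Ups}
\end{equation}
The replica energy is $\mathscr E_n=-T\ln\Upsilon_n$. We say that there is \emph{macroscopic equilibrium} if $\Upsilon_n$ is finite for all large $n$ and $v$ lies in a fixed compact subset of $(0,\infty)$ with probability tending to one.

In two cases $\Upsilon_n=\infty$ for all $n$, $T$, $P$ and $\mu$. The first is an attractive power law. Configurations of small fixed density have $U\le-cV^{2-s/d}$, with $c>0$ depending on $n$, and their short-range free energy is $O(V)$. Hence $\ln\Xi_n$ grows faster than $V$. The second is an unstable Kac kernel acting on point particles. Take a probability density $\rho$ with $W[\rho]<0$, and $v$ so large that $\Lambda_v$ contains its support. By Jensen's inequality, the $N$th term of $\Xi_n$ is at least $\exp\{\beta|W[\rho]|N(N-1)/n-O(N\ln N)\}$, so the series diverges.

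We exclude these two cases from now on. There is then a constant $B$ such that $U\ge-BN$ for almost every allowed configuration, and $W[\rho]\ge-B\int\rho$ for every allowed density. The Appendix shows that
\begin{align}
&\lim_{n\to\infty}-\frac Tn\ln\Xi_n(v)=\omega(v)\equiv\inf_{\rho\ge0}\hat\Omega[\rho],\label{MF}\\
&\hat\Omega[\rho]=\int_{\Lambda_v}[f(\rho)-\mu\rho]\,d\bm x+W[\rho].
\end{align}
The function $\omega$ is continuous, $\omega(0)=0$, and the convergence is uniform on bounded intervals.

Two pressures govern the integral (\ref{Ups}):
\begin{equation}
P_c=\limsup_{n,v\to\infty}\frac{T\ln\Xi_n(v)}{nv},\qquad
P_*=\sup_{v>0}\frac{-\omega(v)}{v}.
\end{equation}
Both are at most $P_0(\mu+B)$. The first is the bulk pressure. Equation (\ref{MF}) gives $P_c\ge\limsup_{v\to\infty}[-\omega(v)/v]$. For Kac kernels with hard cores or with $K\ge0$, the Appendix proves that
\begin{equation}
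P_c=\lim_{v\to\infty}\frac{-\omega(v)}{v},
\label{bulk}
\end{equation}
and that $\Upsilon_n=\infty$ for large $n$ when $P<P_c$.

Suppose that $P>P_c$. There are $\gamma>0$ and $M$ such that $T\ln\Xi_n(v)\le(P-\gamma)nv$ for $n,v\ge M$. Volumes $v>M$ then contribute at most $e^{-\beta n\gamma M}/(\beta n\gamma)$ to Eq.~(\ref{Ups}). This is negligible, because $\Xi_n\ge1$ implies $\Upsilon_n\ge1/(\beta nP)$. Laplace's method on $[0,M]$ gives
\begin{equation}
\varphi(P,\mu)\equiv\lim_{n\to\infty}\frac{\mathscr E_n}{n}=\min_{v\ge0}\,[\omega(v)+Pv],
\label{phi}
\end{equation}
and $v$ concentrates, exponentially in $n$, on the set of minimizers. If moreover $P<P_*$, then $\varphi<0$ and this set is a compact subset of $(0,\infty)$.

The number of particles is macroscopic as well. Since $P_c$ is convex and nondecreasing in $\mu$, Eq.~(\ref{phi}) holds for all smaller and for slightly larger chemical potentials. By the exponential Chebyshev inequality, $N/n$ concentrates between the left and right $\mu$ derivatives of $-\varphi$. These are positive, because $-\varphi$ is convex in $\mu$, is positive at the given $\mu$, and vanishes for very negative $\mu$.

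If $P>P_*$, every compact subset of $(0,\infty)$ has exponentially small weight by Eq.~(\ref{MF}), whereas $\Upsilon_n\ge1/(\beta nP)$. If $P<P_c$, there are $n_j,v_j\to\infty$ with $T\ln\Xi_{n_j}(v_j)\ge(P+\gamma)n_jv_j$ for some $\gamma>0$. The interval $[v_j,v_j+1]$ then has weight at least $\exp[\beta n_j(\gamma v_j-P)]$, which overwhelms the weight $e^{O(n_j)}$ of any bounded interval. We have obtained the following criterion.

\emph{Macroscopic equilibrium exists for}
\begin{equation}
P_c<P<P_*,
\label{window}
\end{equation}
\emph{with replica energy given by Eq.~(\ref{phi}). It does not exist for $P<P_c$ or for $P>P_*$.}

Thus the window is open precisely when some finite container gains more grand potential per unit volume than the bulk does. For a stable kernel its upper end is explicit. On the one hand, $W\ge0$ gives $\omega(v)\ge-P_0v$. On the other hand, the constant density $\rho_-$ gives $\omega(v)\le-P_0v+o(v)$ as $v\to0$. Hence
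\begin{equation}
P_*=P_0(\mu)\qquad\text{for stable }K.
\label{Pstar}
\end{equation}

\section{\label{kac}Fluids with Kac interactions}

\subsection{Stable kernels}

Let $K$ be a stable Kac kernel with $A>0$. We show that $P_c<P_0$.

With hard cores, put $r=\rho_-/2$. By convexity there is $c>0$ such that $f(\rho)-\mu\rho+P_0\ge c\,(r-\rho)_+$ for all $\rho$. For a density on $\Lambda_v$, let $\rho'=\max(\rho,r)$ and $Y=\int(r-\rho)_+$. Expand $W[\rho']$ about the constant $r$. The potential generated by the unit density on $\Lambda_v$ differs from $A$ by $o(v)$ in $L^1(\Lambda_v)$, and $0\le\rho'-r\le\rho_{\rm cp}$. The linear term is therefore at least $-o(v)$, and the quadratic term is nonnegative by stability. Thus
\begin{equation}
W[\rho']\ge\tfrac12r^2Av-o(v),\qquad W[\rho]\ge W[\rho']-c'Y,
\end{equation}
where $c'=\rho_{\rm cp}\int|K|$. With $\theta=\min(1,c/c')$, and using $W\ge\theta W$, we obtain
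\begin{equation}
\hat\Omega[\rho]+P_0v\ge cY+\theta W[\rho]\ge\tfrac12\theta r^2Av-o(v).
\end{equation}
Equation (\ref{bulk}) now gives $P_c\le P_0-\theta r^2A/2$.

For point particles, $P_0=Tz$ and the density is unbounded, so we estimate $\Xi_n$ directly. Smear each particle over a small ball, apply stability, and shrink the balls. For almost every configuration, and for each of its subsets, this gives
\begin{equation}
U'\equiv U+\frac{\|K\|_\infty N}{2n}\ge0 .
\label{stab}
\end{equation}
Divide space into cubic cells of side $\ell$ in the variable $\bm x$. Let $K_{ab}$ be the infimum of $K(\bm x-\bm y)$ for $\bm x$ in cell $a$ and $\bm y$ in cell $b$. Fix $\ell$ so small that $\ell^d\sum_bK_{ab}\ge A/2$. Enlarge $\Lambda_v$ to the union of the $[1+o(1)]v/\ell^d$ cells that meet it. Let $N_a$ be their occupations, $N_*=\lfloor nz\ell^d\rfloor$, and $Y=\sum_a|N_a-N_*|$.

In each cell call $\min(N_a,N_*)$ particles regular and the others excess. Any set with at most $N_*$ particles per cell generates a potential bounded by a constant. The regular particles therefore contribute at least $(N_*^2/2n)\sum_{a,b}K_{ab}-CY$ to $U'$. Their interaction with the excess particles is at least $-CY$. The excess particles among themselves give a nonnegative contribution, by Eq.~(\ref{stab}). For large $n$ and $v$ it follows that $U'\ge c_1nv-c_2Y$, with $c_1=z^2A/5$ and a constant $c_2$. Since $U'\ge0$, we also have
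\begin{equation}
U'\ge\theta\,(c_1nv-c_2Y),\qquad0\le\theta\le1 .
\end{equation}
Insert this in $\Xi_n$. What remains is an ideal gas of fugacity $ze^{\beta\|K\|_\infty/2n}$, in which the $N_a$ are independent Poisson variables of mean $N_*+O(1)$. With $t=\beta\theta c_2$, they satisfy
\begin{equation}
\big\langle e^{t|N_a-N_*|}\big\rangle\le\exp\!\big[N_*(e^t-1-t)+O(1)\big].
\end{equation}
Consequently
\begin{equation}
P_c\le Tz-\theta c_1+Tz\,(e^t-1-t),
\end{equation}
which is less than $Tz$ for small $\theta>0$. Together with Eq.~(\ref{Pstar}), this proves the following.

\emph{For a stable Kac kernel with $A>0$, macroscopic equilibrium exists throughout the nonempty interval $P_c<P<P_0(\mu)$, for every reference fluid, container shape, temperature and chemical potential.}

\subsection{Attractive and marginal kernels}

Suppose that the Fourier transform satisfies $\hat K(\bm k)\ge\hat K(0)=A$ for all $\bm k$. This includes every kernel $K\le0$. For a hard-core fluid, Parseval's identity gives $W[\rho]\ge(A/2)\int\rho^2$, and so
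\begin{equation}
-\frac{\omega(v)}{v}\le\sup_r\Big[\mu r-f(r)-\tfrac12Ar^2\Big].
\end{equation}
The right-hand side is the pressure of Lebowitz and Penrose~\cite{LP}. Constant densities approach it as $v\to\infty$, so $P_*=P_c$. Hence \emph{a purely attractive Kac force never opens the window}.

For point particles the classification can be completed. Unstable kernels give $\Upsilon_n=\infty$. Stable kernels have $A\ge0$, as one sees from constant densities in large cubes. If $A=0$, the constant density $z$ gives $P_c\ge P_0=P_*$, and the window is closed. Therefore:

\emph{Point particles with a Kac kernel reach macroscopic equilibrium on an open interval of pressures if and only if $K$ is stable and $\int K>0$.}

\subsection{The penetrable-sphere model}

By Eq.~(\ref{phi}), the unconstrained ensemble sees only the convex envelope of $\omega(v)$. A nonconvex $\omega$ would give a transition and an inequivalence with the grand canonical ensemble~\cite{Campa18}. We now show that a purely repulsive potential produces this behavior.

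Take point particles in a cube, with $K=\kappa>0$ for $\|\bm x\|<1$ and $K=0$ otherwise. The norm is arbitrary for the moment. Penetrable spheres are known to form clusters~\cite{Likos}, and their ground states at high density are tied to sphere packings~\cite{Suto}. Let $\alpha(v)$ be the largest number of points of $\Lambda_v$ with mutual distances at least one, and let $\delta=\lim_{v\to\infty}\alpha(v)/v$ be the maximal number density of a packing.

Introduce $\xi=\ln(\kappa z/T)$, assumed positive, and write $\rho=T\xi g/\kappa$. Let $h_\xi(v)$ and $p$ be $\omega(v)$ and $P$ divided by $T^2\xi^2/2\kappa$. Then
\begin{equation}
h_\xi(v)=\inf_{g\ge0}\Big\{Q[g]-2\!\int\! g+\frac2{\xi^2}\!\int\!\xi g\,[\ln(\xi g)-1]\Big\},
\end{equation}
where $Q[g]=\iint_{\|\bm x-\bm y\|<1}g(\bm x)g(\bm y)$.

We use the Motzkin-Straus inequality~\cite{MS} in the form $Q[g]\ge(\int g)^2/\alpha(v)$. To obtain it, sample $J$ independent points from $g/\!\int\! g$ and join the pairs at distance less than one. This graph has no independent set larger than $\alpha$, so by Tur\'an's theorem it has at least $J^2/(2\alpha)-J/2$ edges. Taking the mean and letting $J\to\infty$ proves the inequality. It implies $Q-2\int g\ge-\alpha$.

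This bound is attained. Since $\Lambda_v$ is open, an optimal set of points can be dilated slightly, and a unit mass can be spread on a small ball around each point. The entropy term is at least $-2v/\xi^2$, and it vanishes as $\xi\to\infty$ for bounded $g$. Hence
\begin{equation}
h_\xi(v)\ge-\alpha(v)-\frac{2v}{\xi^2},\qquad\lim_{\xi\to\infty}h_\xi(v)=-\alpha(v).
\label{stair}
\end{equation}
By Eqs.~(\ref{bulk}) and (\ref{Pstar}), the window contains the interval $\delta+2/\xi^2<p<2e^\xi/\xi^2$.

Let $0=v_0<v_1<\dots$ be the jump points of $\alpha$, and let $\alpha_k$ be its value on $(v_k,v_{k+1}]$. For $p>\delta$, the function
\begin{equation}
\varphi_\infty(p)=\min_k\,(pv_k-\alpha_k)
\label{kinks}
\end{equation}
is concave and piecewise linear, with isolated kinks. Suppose that $\xi\to\infty$ and $p\to\bar p>\delta$. Testing volumes just above $v_k$ shows that $\min_v[h_\xi(v)+pv]\le\varphi_\infty(\bar p)+o(1)$. On $(v_k,v_{k+1}]$, with $p'=p-2/\xi^2$, Eq.~(\ref{stair}) gives
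\begin{equation}
h_\xi(v)+pv\ge(p'v_k-\alpha_k)+p'(v-v_k).
\end{equation}
The equilibrium volumes thus remain bounded, and they accumulate only at those $v_k$ that realize the minimum (\ref{kinks}) at $\bar p$.

Now take a short closed interval of pressures around a kink. For large $\xi$, all equilibrium volumes lie in small disjoint closed neighborhoods of the $v_k$ that tie at the kink. They are near the largest of these at the left end of the interval, and near the smallest at the right end. The pressures having a minimizer in a given neighborhood form a closed set. Since the interval is connected, at some pressure there are minimizers in two different neighborhoods. Minimizers are nonincreasing in $p$, so the volume jumps at this pressure, and a whole interval of volumes is never realized.

There are infinitely many kinks whenever $\alpha(v)-\delta v$ is unbounded above. Otherwise a single $k$ would be optimal for all $p$ near $\delta$, and $\alpha_k-\delta v_k$ would bound that difference.

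For Euclidean spheres in $d=3$, Hales' theorem on the optimality of the fcc packing~\cite{Hales} gives $\delta=\sqrt2$. A closed cube of side $k/\sqrt2$ has $\delta v=k^3/2$. It contains at least $(k+1)^3/2$ points of the fcc lattice with unit nearest-neighbor distance. The difference is therefore unbounded.

For the maximum norm in $d\ge2$ everything is explicit. Here $\alpha(v)=\lceil v^{1/d}\rceil^d$, $\delta=1$ and $v_k=k^d$. The points $(v_k,\alpha_k)$ lie on the strictly concave curve $(v^{1/d}+1)^d$, so each consecutive pair gives a kink, at
\begin{equation}
p_k=\frac{(k+2)^d-(k+1)^d}{(k+1)^d-k^d},\qquad k=0,1,\dots
\end{equation}
As $\xi\to\infty$, the volume jumps between $k^d$ and $(k+1)^d$ at a pressure tending to $p_k$.

\emph{In both models, the number of first-order transitions with a volume jump exceeds any given bound when the chemical potential is large enough. The grand canonical states at the skipped volumes have no counterpart in the unconstrained ensemble.}

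\section{\label{power}The power-law fluid}

We turn to $K=\kappa|\bm x|^{-s}$. This includes the Coulomb and Newton potentials, for which $d=3$ and $s=1$. Put $b=s/d$, so that $0<b<1$. For a density on $D$, define $F[\rho]=\int_D[f(\rho)-\mu\rho]$, and let $w[\rho]$ be its energy $W$. After rescaling $\Lambda_v$ to $D$, Eq.~(\ref{phi}) becomes the minimization of
\begin{equation}
\hat\varphi=v\,(F[\rho]+P)+v^{2-b}\,w[\rho].
\label{scaled}
\end{equation}
For $\kappa<0$ we already know that $\Upsilon_n=\infty$. In addition, $\hat\varphi$ is then strictly concave in $v$ at fixed $\rho\ne0$, so it has no local minimum with $v>0$. A self-gravitating gas, with or without hard cores, thus has not even a metastable state in this ensemble. In the rest of the paper $\kappa>0$.

\subsection{The unconstrained ensemble}

We first bound the partition function. Let $I$ be the minimum of $w$ over probability measures on the closure of $D$. Let $I_h$ be the corresponding minimum for the kernel $K_h=\min(K,\kappa h^{-s})$. By compactness and monotone convergence, $0<I_h\uparrow I<\infty$ as $h\to0$. For $n,v\ge1$ and any real $\psi$,
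\begin{equation}
U\ge\frac{I_hN^2-\kappa h^{-s}N/2}{nv^b}\ge(\psi-C_h)N-\frac{nv^b\psi^2}{4I_h},
\end{equation}
where $C_h$ denotes constants that depend on $h$. The short-range energy is at least $-CN$. Summing over $N$ gives $T\ln\Xi_n\le nv^b\psi^2/(4I_h)+C_hnve^{-\beta\psi}$. The choice $\psi=(1-b)T\ln v$ leads to
\begin{equation}
T\ln\Xi_n(v)\le nv^b\left[\frac{(1-b)^2T^2\ln^2v}{4I_h}+C_h\right].
\label{upper}
\end{equation}
Hence $\Upsilon_n$ is finite for every $n\ge1$ and $P>0$, and $P_c=0$. By Eq.~(\ref{Pstar}), the window is $0<P<P_0(\mu)$.

The minimum of $\hat\varphi$ is attained. Indeed, $f$ is superlinear, so the sublevel sets of $F$ are weakly compact in $L^1(D)$, and $F$ and $w$ are weakly lower semicontinuous. For $P\ge P_0$ we have $F+P\ge0$, so $\omega(v)+Pv>0$ at every $v>0$. There is then no macroscopic equilibrium, even at $P=P_0$.

To prove uniqueness we change variables to $m=v\rho$, whose integral is $N/n$:
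\begin{equation}
\hat\varphi(v,m)=\int_D vf\!\left(\frac mv\right)-\mu\int_Dm+Pv+\frac{\|m\|^2}{v^b}.
\label{convex}
\end{equation}
Here $\|m\|^2=w[m]$ is a Hilbert norm, because $|\bm x|^{-s}$ has a positive Fourier transform~\cite{Landkof}. The first term is jointly convex in $(v,m)$, being the perspective of a convex function. The next two are linear. For the last term, consider a straight line with direction $(\dot v,\dot m)$ and put $\tau=\dot v/v$. The second derivative along this line is
\begin{equation}
v^{-b}\Big[\,2\,\|\dot m-b\tau m\|^2+b(1-b)\,\tau^2\|m\|^2\Big].
\label{hess}
\end{equation}
It is strictly positive for $m\ne0$ and any nonzero direction, and the reason is the long-range condition $0<b<1$. Convexity at fixed volume is a familiar property of repulsive kernels~\cite{BC}. Equation (\ref{hess}) extends it to simultaneous changes of volume and density.

Inside the window $\varphi<0$, so a minimizer has $v>0$ and $m\neq0$. It is therefore unique, and there is no other local minimum. Denote it by $(\bar v,\bar m)$ and put $\bar\nu=\int\bar m$. When $(P,\mu)$ varies, limit points of minimizers are minimizers, by the compactness and semicontinuity used above. So $\bar v$ and $\bar\nu$ are continuous. They provide a supergradient of the concave function $\varphi$, which is thus continuously differentiable, with
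\begin{equation}
\frac{\partial\varphi}{\partial P}=\bar v,\qquad\frac{\partial\varphi}{\partial\mu}=-\bar\nu .
\end{equation}

\emph{A power-law fluid reaches macroscopic equilibrium if and only if $\kappa>0$ and $0<P<P_0(\mu)$. The state is unique, and $V/n\to\bar v$ and $N/n\to\bar\nu$ in probability. Both limits are continuous in $P$ and $\mu$, even if the reference fluid has first-order transitions.}

\subsection{The grand canonical and canonical ensembles}

The variational problems of the grand canonical, isothermal-isobaric and canonical ensembles follow from Eq.~(\ref{convex}) by fixing $v$, $\nu=\int m$, or both, and dropping the corresponding linear terms. We take $v>0$ and $\nu>0$, with $P>0$ in the isobaric problem and $\nu<\rho_{\rm cp}v$ in the canonical one. The unconstrained minimizer clearly solves each of these problems for its own values of $v$ and $\nu$.

Conversely, joint convexity makes each constrained minimum a finite convex function of the fixed variables. It has a supporting plane at every point, and we call its slopes $-P$ and $\mu$. With these parameters, a constrained minimizer also minimizes Eq.~(\ref{convex}) without constraints. It has $m\ne0$. In the grand canonical case this holds because a small constant density gives $\omega(v)<0$.

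The parameters lie in the window. If $P\le0$, increasing $v$ at fixed $m$ would strictly lower $\hat\varphi$, since $vf(m/v)$ is nonincreasing in $v$. If $P\ge P_0$, then $\hat\varphi$ would be positive at the minimizer, although its infimum is zero.

\emph{For repulsive power laws, the variational problems of the four ensembles have the same set of equilibrium states.} In contrast with the modified Thirring model~\cite{Latella17}, no state is gained by constraining the system, although it is nonadditive.

\subsection{Fixed coupling}

The Kac limit is not needed to make this system macroscopic. Set $n=1$, so that $v=V$, and keep $\kappa$, $T$ and $\mu$ fixed. We claim that, as $V\to\infty$,
\begin{equation}
T\ln\Xi_1(V)\sim G(V)\equiv\frac{(1-b)^2T^2}{4I}\,V^b\ln^2V .
\label{G}
\end{equation}
The upper bound is Eq.~(\ref{upper}) with $h\to0$.

For the lower bound, choose a probability density $\rho$ that is constant on finitely many cubic cells in $D$ and has $w[\rho]$ close to $I$. It is obtained by contracting the minimizing measure toward the origin, smoothing it, and discretizing. With $\psi=(1-b)T\ln V$, take $N\sim\psi V^b/(2w[\rho])$. Divide each cell of the dilated container into equal cubes, in number asymptotic to $N$ times its $\rho$ mass, and place one particle in the central half of each cube.

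These configurations have phase-space weight at least $(cV/N)^N$. The particles are separated by distances of at least $c(V/N)^{1/d}\to\infty$, so the short-range energy is $O(N)$. The same separation bounds the contribution to $U$ of pairs closer than $hV^{1/d}$ by $Ch^{d-s}N^2V^{-b}$. The remaining pairs form a Riemann sum, and thus $U\sim w[\rho]N^2V^{-b}$. Since $T\ln(V/N)\sim\psi$, we get $T\ln\Xi_1\ge[1-o(1)]\,\psi^2V^b/(4w[\rho])$. This proves Eq.~(\ref{G}).

For small $P$, let $V_P$ be the large solution of $PV_P=bG(V_P)$. At $V=tV_P$,
\begin{equation}
T\ln\Xi_1(V)-PV=G(V_P)\,[\,t^b-bt+o(1)\,]
\end{equation}
as $P\to0$. By monotonicity of $\Xi_1$, this is uniform for bounded $t$. For large $t$ the left-hand side is below $-btG(V_P)/2$, because $G(tV_P)\le t^b(1+\ln t)^2G(V_P)$ for $t\geq1$. The function $t^b-bt$ has its only maximum at $t=1$, and $G(V_P)\to\infty$. Laplace's method yields the following.

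\emph{At fixed coupling, $V/V_P\to1$ in probability as $P\to0$, where}
\begin{equation}
V_P\sim\left[\frac{b\,T^2\ln^2P}{4IP}\right]^{1/(1-b)},\qquad\mathscr E_1\sim-\frac{1-b}{b}\,PV_P .
\end{equation}

The number of particles also diverges, since the terms of $\Upsilon_1$ with bounded $N$ grow only as a power of $1/P$. For the Coulomb gas in a sphere of radius $R$ one has $IV^{-1/3}=\kappa/2R$, and the equilibrium radius is $R\sim T\ln(1/P)/\sqrt{8\pi\kappa P}$.

\section{\label{thermo}Thermodynamic relations and replica energy}

We return to the Kac limit of the repulsive power law. Stationarity of Eq.~(\ref{scaled}) in $v$, at the equilibrium density $\bar\rho=\bar m/\bar v$, gives
\begin{equation}
P=-F[\bar\rho]-(2-b)\,\bar v^{1-b}\,w[\bar\rho].
\label{virial}
\end{equation}
Substitution in Eq.~(\ref{scaled}) yields
\begin{equation}
\varphi=-\Big(1-\frac sd\Big)\bar W,\qquad\bar W=\bar v^{2-b}\,w[\bar\rho].
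\label{EW}
\end{equation}
This is the relation between replica energy and long-range energy found by thermodynamic arguments in Refs.~\cite{Latella13,Latella15}. Here it holds for the limit of $-T\ln\Upsilon_n/n$.

At fixed $T$ and $\mu$, the density $\bar\rho$ is the unique grand canonical minimizer at volume $\bar v$. Equation (\ref{virial}) therefore expresses $P$ as a function of $\bar v$. Every volume is realized, by Sec.~\ref{power}. So $\bar v$ decreases strictly from $\infty$ to $0$ as $P$ crosses the window, and the pressure selects the size of the system.

The behavior at the upper end can be found exactly. Let $t=\bar v^{1-b}$ and $w_0=\rho_-^2w[1]$. Comparing $\bar\rho$ with the constant density $\rho_-$ gives
\begin{equation}
(F[\bar\rho]+P_0)+t\,w[\bar\rho]\le t\,w_0,
\end{equation}
and both terms on the left are nonnegative. As $t\to0$, every weak limit point $\rho$ of $\bar\rho$ has $F[\rho]=-P_0$. Thus $\rho\ge\rho_-$ almost everywhere, and $w[\rho]\ge w_0$. Lower semicontinuity forces $w[\bar\rho]\to w_0$, and hence $F[\bar\rho]+P_0=o(t)$. Equations (\ref{virial}) and (\ref{EW}) then give, as $P\uparrow P_0$,
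\begin{equation}
\bar v\sim\left[\frac{P_0-P}{(2-b)\,w_0}\right]^{d/(d-s)},\qquad\varphi\sim-(1-b)\,w_0\,\bar v^{2-b}.
\end{equation}
The Gibbs-Duhem surface $P=P_0(T,\mu)$ of the reference fluid is thus the locus of a continuous transition, below which a macroscopic volume appears. The exponent depends neither on the short-range forces nor on the shape of the container. For the Coulomb gas it equals $3/2$.

\section{\label{concl}Conclusions}

We have shown that ordinary translation-invariant pair forces can hold a macroscopic system in equilibrium under completely open conditions, with a convergent partition function and globally stable states. This happens in the window (\ref{window}). Whether the window is open has been decided for all Kac kernels acting on point particles, and for all power laws with $0<s<d$, with or without hard cores. Repulsion alone does not determine the relation between the ensembles. For power laws the functional is jointly convex and the ensembles are equivalent. For penetrable spheres the volume undergoes a sequence of jumps governed by packing numbers.

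Our analysis concerns a single container of prescribed shape, and we have not settled the end points of the window in general. For hard cores with an unstable kernel whose Fourier transform is not minimal at $\bm k=0$, Eqs.~(\ref{bulk}) and (\ref{window}) remain valid, but we have no simpler criterion than this variational one.

\appendix*
\section{The mean-field limit}

At fixed volume, Eq.~(\ref{MF}) is a version of the variational principle of Refs.~\cite{LP,GP,KP}. We prove it under our hypotheses, together with the continuity of $\omega$ and Eq.~(\ref{bulk}). Lengths are measured in the variable $\bm x$.

Hard cores bound the local density. For Kac kernels this gives $U\ge-BN$ and $W\ge-B\int\rho$. The same bounds hold for stable kernels acting on point particles, by Eq.~(\ref{stab}), and trivially for repulsive power laws. Since the tail of $u$ is integrable, the $u$ interaction between a fixed cube and its exterior is at least $-o(n)$, uniformly over allowed configurations. It is $o(n)$ in modulus if the particles inside keep a fixed distance from the faces.

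\emph{Lower bound on $\Xi_n$.} It suffices to use trial densities that are constant on cubic cells contained in $\Lambda_v$, with values below $\rho_{\rm cp}$. To see this, first replace $\rho$ by $\min(\rho,M)$ with large $M$ for point particles, or by $(1-\gamma)\rho$ with small $\gamma$ for hard cores. Then average over the cells of a fine grid, discarding those that meet the boundary. By convexity of $f$ and local integrability of $K$, these steps raise $\hat\Omega$ by an arbitrarily small amount.

For such a density, put $\lfloor n\rho_a\ell^d\rfloor$ particles in cell $a$, confined to a slightly smaller concentric cube. The $u$ interaction between cells is $o(n)$. The canonical partition functions of the cells then produce $n\int[f(\rho)-\mu\rho]$, with an error that is a vanishing fraction of $n$ as $n\to\infty$ and the margins shrink. For a bounded kernel, $U/n$ is at most an upper Riemann sum of $W[\rho]$ plus $o(1)$. This sum tends to $W[\rho]$ as the grid is refined. For a power law we apply this to $K_h$. The remainder $K-K_h$ contributes at most $Cnh^{d-s}$. This holds for every configuration with hard cores, and on average for point particles, which suffices by Jensen's inequality. Thus $\limsup_n[-(T/n)\ln\Xi_n]\le\omega(v)$.

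\emph{Upper bound on $\Xi_n$.} Consider the reference fluid with chemical potential $\mu+\chi(\bm x)$, where $\chi$ is continuous on the closure of $\Lambda_v$. Cover the container with cells, replace $\chi$ by its maximum in each cell, and use the lower bound on the interaction between cells. Letting $n\to\infty$ and then $\ell\to0$ shows that $T/n$ times the logarithm of its partition function is asymptotically at most $\int P_0(\mu+\chi)$. For $\chi=0$ there is equality, by the lower bound above.

This bounds the generating function of $\rho_n=n^{-1}\sum_i\delta_{\bm x_i}$ in the reference fluid. The Legendre transform of the bound is
\begin{equation}
\mathcal I[\rho]=\beta\int_{\Lambda_v}[f(\rho)-\mu\rho+P_0(\mu)]
\end{equation}
for absolutely continuous $\rho$, and $+\infty$ otherwise. Indeed, dominated convergence allows bounded measurable $\chi$, and one can then optimize pointwise. Taking $\chi$ constant gives exponential tightness in the weak topology. So $\rho_n$ obeys the large deviation upper bound with speed $n$ and good rate function $\mathcal I$~\cite[Theorem~4.5.3 and Lemma~1.2.18]{DZ}.

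A Kac kernel can be replaced by its lower semicontinuous envelope, which changes it on a null set. Then $W$ is lower semicontinuous, and $U=nW[\rho_n]-K(0)N/2n$. The last term is absorbed in an arbitrarily small shift of $\mu$, and $\omega$ is concave, hence continuous, in $\mu$. Since $U\ge-BN$, the exponential moment $\langle e^{-2\beta nW[\rho_n]}\rangle$ of the reference fluid is $e^{O(n)}$. Under this moment condition, the upper half of Varadhan's lemma~\cite[Lemmas~4.3.6 and 4.3.8]{DZ} states that
\begin{equation}
\limsup_n\frac1n\ln\big\langle e^{-\beta nW[\rho_n]}\big\rangle\le-\inf_\rho(\mathcal I+\beta W).
\end{equation}
This is the required bound. For a power law we use $K\ge K_h$ and let $h\to0$. The infima converge because $\mathcal I$ has compact sublevel sets and the energies increase monotonically.

\emph{Continuity.} Let $0\le v<v'\le M$. A density on $\Lambda_{v'}$ with $\hat\Omega\le0$ has mass at most $M'=MP_0(\mu+B+1)$. Deleting its part $\rho_2$ outside $\Lambda_v$ raises $W$ by at most $\|K_-\|_\infty M'\int\rho_2$, where $K_-$ is the negative part of $K$. Therefore
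\begin{equation}
0\le\omega(v)-\omega(v')\le(v'-v)\,P_0(\mu+\|K_-\|_\infty M').
\end{equation}
Monotone functions that converge pointwise to a continuous limit converge uniformly on bounded intervals, as claimed after Eq.~(\ref{MF}).

\emph{Bulk pressure.} Let $K$ be a Kac kernel, with hard cores or with $K\ge0$. Let $\pi_R$ be the value of $-\omega/v$ for a cube of side $R$. For bounded densities, the long-range interaction of this cube with its exterior is at most $nR^d\eta(R)$ in modulus, where $\eta(R)\to0$ as $R\to\infty$.

Cover $\Lambda_v$ with $[1+o(1)]v/R^d$ such cubes. The interaction between cubes is bounded below by this estimate for hard cores, and by zero for point particles with $K\ge0$. Applying Eq.~(\ref{MF}) to each cube gives $P_c\le\pi_R+\eta(R)$.

Conversely, repeat a nearly optimal step density periodically in the cubes contained in $\Lambda_v$. It can be taken bounded independently of $R$: by $\rho_{\rm cp}$ with hard cores, and by $z$ otherwise, since truncation at $z$ lowers $\hat\Omega$ when $K\ge0$. The errors in the cell construction are the same for each cube, whatever the value of $v$. Hence
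\begin{equation}
\liminf_{n,v\to\infty}\frac{T\ln\Xi_n(v)}{nv}\ge\pi_R-\eta(R).
\end{equation}
Letting $R\to\infty$ shows that the joint limit exists and equals $P_c$. Taking $n\to\infty$ first gives Eq.~(\ref{bulk}). For $P<P_c$ and large $n$, the integrand of Eq.~(\ref{Ups}) grows exponentially with $v$, so $\Upsilon_n=\infty$.

\end{document}
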